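\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Isoperimetric inequalities for $k$-plane sections]
{Isoperimetric inequalities for $k$-plane sections with real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moments of the volume of $k$-dimensional sections of a Borel set in $\R^n$. For $k\le n/2$ we prove that, among sets of given volume, balls maximize the moment of every real order $q\in[1,n+1]$. In these dimensions this extends Schneider's inequality to non-integer exponents and proves the Baernstein--Loss rearrangement conjecture for indicator functions. For every $k$ we obtain the range $1\le q\le 1+n/k$ and the reverse inequality for $0<q<1$, and we show that balls minimize the mean entropy of marginals.
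\end{abstract}

\maketitle

\section{Introduction}

Integrals of powers of section volumes are a classical subject of integral geometry; see, e.g., \cite{Ga, Ru, SW}. Schneider \cite{Sc} proved that the integral of the $q$th power of the volume of $k$-dimensional sections is maximal for balls, among convex bodies of given volume in $\R^n$, when $q=2,\ldots,n+1$. More generally, Baernstein and Loss \cite{BL} conjectured that the $k$-plane transform satisfies
\be\label{BL}
\|R_kf\|_q\le \|R_kf^*\|_q,\qquad 1\le q\le n+1,
\ee
where $f^*$ is the symmetric decreasing rearrangement of $f\ge0$.

For integer $q$ the integral of $(R_kf)^q$ is a multilinear form, and (\ref{BL}) is known \cite{BL, Ch, Dr}. The non-integer case is recorded as open in \cite[Appendix A]{Fl}. Real exponents are well understood for chords of convex bodies ($k=1$); see \cite{BC} and the references there. For $k\ge2$ we know of no result of this kind for a non-integer $q\in(0,2)$, even for convex bodies.

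In this article we settle the problem for arbitrary Borel sets when $k\le n/2$. When $k>n/2$ we treat all $q\le 1+n/k$ and a family of further intervals, but some exponents greater than $2$ remain open.

For $q\ge2$ we apply twice the inequality for random simplices due to Groemer \cite{Gr} and Pfiefer \cite{Pf}. The main case is $q<2$. There we compare the $L^2$ norms of truncations of $R_kf$ for $k=1,2$ by means of the P\'olya--Szeg\H{o} inequality. Larger $k$ are reached by induction, in the course of which exponents slightly greater than $2$ appear. The use of Riesz energies and capacities to estimate projections is found in Mattila \cite{Ma}. The optimal truncation is familiar from the real interpolation method \cite{BeL}.

We now state the results. Let $1\le k\le n-1$, and let $G_{n,k}$ be the Grassmann manifold with its invariant probability measure $d\xi$. A $k$-plane is written as $\tau=\xi+u$, where $\xi\in G_{n,k}$ and $u\in\xi^\perp$. The set $\Pi_{n,k}$ of all $k$-planes carries the measure $d\tau=d\xi\,du$. We put
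\[
(R_kf)(\tau)\equiv (R_\xi f)(u)=\int_\xi f(y+u)\,dy,\qquad
I_{k,q}(A)=\int_{\Pi_{n,k}}|A\cap\tau|^q\,d\tau,
\]
where $|\cdot|$ is the volume of the appropriate dimension. Throughout, $A\subset\R^n$ is a Borel set with $0<|A|<\infty$, and $A^*$ is the centered ball of the same volume. Sets that differ by a null set are identified. With $b_s=\pi^{s/2}/\Gamma(1+s/2)$, we have
\be\label{const}
I_{k,q}(A^*)=c_{k,q}\,|A|^{1+k(q-1)/n},\qquad
c_{k,q}=\frac{b_k^q\;b_{n+k(q-1)}}{b_{kq}\;b_n^{1+k(q-1)/n}}.
\ee

\begin{theorem}\label{main}
{\rm (i)} If $k\le n/2$, then for every real $q\in[1,n+1]$,
\be\label{ineq}
I_{k,q}(A)\le c_{k,q}\,|A|^{1+k(q-1)/n}.
\ee

{\rm (ii)} For arbitrary $k$, the inequality (\ref{ineq}) holds if $1\le q\le 1+n/k$, and also if $i+1\le q\le 1+in/k$ for some $i\in\{2,\ldots,k\}$.

{\rm (iii)} For arbitrary $k$ and $0<q<1$, the reverse of (\ref{ineq}) holds.

\noindent If $0<q<1+n/k$ and $q\ne1$, then equality occurs only for balls.
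\end{theorem}

The bound $q\le n+1$ cannot be improved. Indeed, for $A=[0,1]^k\times[0,\varepsilon]^{n-k}$ the left-hand side of (\ref{ineq}) is at least $c\,\varepsilon^{(k+1)(n-k)}$.

For $q\le2$ we prove more. The function $f_\xi=|A|^{-1}R_\xi\mathbf 1_A$ is the density of the marginal on $\xi^\perp$ of the uniform distribution on $A$. Its R\'enyi entropy of order $q$ is $\log N_q(A,\xi)$, where
\[
N_q(A,\xi)=\Big(\int_{\xi^\perp}f_\xi^q\,du\Big)^{1/(1-q)},\qquad
N_1(A,\xi)=\exp\Big(-\int_{\xi^\perp}f_\xi\log f_\xi\,du\Big).
\]
For a ball these quantities do not depend on $\xi$.

\begin{theorem}\label{ent}
Let $1\le k\le n-1$ and $0<q\le2$. Then
\be\label{entineq}
\int_{G_{n,k}}\frac{d\xi}{N_q(A,\xi)}\le\frac1{N_q(A^*)},
\ee
with equality if and only if $A$ is a ball.
\end{theorem}

By Jensen's inequality, it follows that balls minimize the mean Shannon entropy of the marginals of any fixed dimension. For convex bodies, the limit of (\ref{entineq}) as $q\to0$ is Lutwak's inequality for harmonic quermassintegrals \cite{Lu}. See \cite{MY} for its affine strengthening and \cite{KPP} for mean shadows of non-convex sets. Consequences for functions and the remaining cases are discussed in Section 5.

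\section{Preliminaries}

\noindent{\bf Notation.} We write $a_+=\max(a,0)$, and $B_\rho$ is the centered ball of radius $\rho$. If $h$ is radial on $\R^D$, then $R_lh$ is regarded as a radial function on $\R^{D-l}$. We denote by $\Delta=\Delta(x_0,\ldots,x_i)$ the $i$-dimensional volume of the simplex with vertices $x_0,\ldots,x_i$. For $0<l<D$, the space $\dot H^{l/2}(\R^D)$ consists of the real functions $\psi\in L^{2D/(D-l)}$ with
\[
\|\psi\|_{l/2}^2\equiv\int_{\R^D}|\hat\psi(y)|^2\,|y|^l\,dy<\infty .
\]

We use the following known facts.

\smallskip
(R1) If $C\subset\R^N$ is closed, convex and origin-symmetric, and the sets $L_1,\ldots,L_N\subset\R$ have finite measure, then
$|C\cap\prod L_\nu|\le|C\cap\prod L_\nu^*|$. Moreover, every set $L\subset\R^N$ of finite measure has a sequence of successive Steiner symmetrals converging to $L^*$ in measure \cite{BLL}.

(R2) If $0<\lambda<n$ and $A$ is not a ball, then the integral of $|x-y|^{-\lambda}$ over $A\times A$ is strictly less than that over $A^*\times A^*$ \cite[Theorem 3.9]{LL}.

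(R3) If $l\in\{1,2\}$ and $\psi\in\dot H^{l/2}(\R^D)$, then $\|(\psi_+)^*\|_{l/2}\le\|\psi_+\|_{l/2}\le\|\psi\|_{l/2}$ \cite[Sections 6.17, 7.12, 7.17]{LL}.

(R4) For $1\le i\le k$ and measurable $\varphi\ge0$,
\[
\int_{\Pi_{n,k}}d\tau\int_{\tau^{i+1}}\varphi=c\int_{(\R^n)^{i+1}}\varphi\,\Delta^{k-n},\qquad c=c(n,k,i)>0.
\]
This is the affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW}, applied first in $\tau$ and then in $\R^n$; cf. \cite{Dr}.

\smallskip
The next lemma is essentially that of \cite{Pf}; see also \cite{Ch, Gr}.

\begin{lemma}\label{simp}
Let $1\le i\le N$, and let $L\subset\R^N$ have finite measure. When $L$ is replaced by $L^*$, the integral $\int_{L^{i+1}}\Delta^\beta$ does not increase if $\beta\ge0$, and does not decrease if $\beta\le0$.
\end{lemma}

\begin{proof}
For $s>0$ let $P_s(L)=|\{x\in L^{i+1}:\Delta(x)\le s\}|$. Fix a unit vector $e$ and write $x_\nu=y_\nu+t_\nu e$ with $y_\nu\perp e$. For fixed $y_\nu$, the function $\Delta^2$ is a constant plus a nonnegative quadratic form in $t=(t_0,\ldots,t_i)$. Hence $\{t:\Delta\le s\}$ is closed, convex and symmetric. By (R1), Steiner symmetrization does not decrease $P_s$. Since $P_s$ is continuous with respect to the measure of the symmetric difference, $P_s(L)\le P_s(L^*)$. It remains to integrate in $s$, using $|L|=|L^*|$.
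\end{proof}

Let $h\ge0$ be integrable on a Euclidean space, with $\int h=V>0$. The function
\[
t\mapsto\int(h-t)_+=\int_t^\infty|\{h>s\}|\,ds
\]
is convex and decreases strictly from $V$ to $0$ on $(0,\|h\|_\infty)$. We denote its inverse by $T[h]$. Thus $T[h](m)$ is the level above which $h$ has mass $m$. This function is convex and decreasing on $(0,V)$ and tends to $0$ at $V$. Outside a countable set,
\be\label{der}
T[h]'(m)=-1/|\{h>T[h](m)\}|.
\ee

\begin{lemma}\label{prof}
Let $0\le h\in L^1\cap L^2$, $\int h=V>0$, $T=T[h]$ and $q>0$. Then
\be\label{mom}
q\int_0^VT^{q-1}\,dm=\int h^q,\qquad \int_0^V\log T\,dm=\int h\log h-V.
\ee
If $0<m<V$, $g\ge0$ and $\int g\le m$, then
\be\label{trunc}
2\int_m^VT(s)\,ds=\|\min(h,T(m))\|_2^2\le\|h-g\|_2^2.
\ee
\end{lemma}

\begin{proof}
The equalities follow from the substitution $t=T(m)$. Now let $t=T(m)$ and $h_t=\min(h,t)$. Then
\[
\int(h-g)\,h_t\ge\int h_t^2+t\int(h-t)_+-tm=\|h_t\|_2^2,
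\]
and the Cauchy--Schwarz inequality gives (\ref{trunc}).
\end{proof}

\section{The case $q\ge2$}

\begin{lemma}\label{win}
Let $1\le i\le k\le n-1$ and $i+1\le q\le 1+in/k$. Then $I_{k,q}(A)\le I_{k,q}(A^*)$. If $2\le q<1+n/k$ and $A$ is not a ball, the inequality is strict.
\end{lemma}

\begin{proof}
Let $\beta=k(q-i-1)/i$. The assumption on $q$ means that $0\le\beta\le n-k$. By Lemma \ref{simp} in the plane $\tau$ and by homogeneity,
\[
|A\cap\tau|^q\le c_1\int_{(A\cap\tau)^{i+1}}\Delta^\beta
\]
for almost all $\tau$, where $c_1$ is chosen so that equality holds when $A\cap\tau$ is a ball. By (R4) and Lemma \ref{simp} in $\R^n$,
\[
I_{k,q}(A)\le cc_1\int_{A^{i+1}}\Delta^{\beta+k-n}\le cc_1\int_{(A^*)^{i+1}}\Delta^{\beta+k-n}=I_{k,q}(A^*).
\]
The last statement follows from (R2) with $i=1$.
\end{proof}

In particular, $I_{k,2}(A)<\infty$. Hence $R_\xi\mathbf 1_A\in L^1\cap L^2$ for almost all $\xi$.

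\section{The case $0<q\le2$}

\subsection{Preparations}

We begin with the X-ray and $2$-plane transforms of arbitrary nonnegative functions.

\begin{lemma}\label{obst}
Let $l\in\{1,2\}$, $D>l$, $0\le h\in L^1\cap L^2(\R^D)$ and $\int h=V>0$. If $\omega\ge0$ is nondecreasing on $(0,V)$, then
\be\label{obstineq}
\int_{G_{D,l}}d\xi\int_0^VT[R_\xi h]\,\omega\,dm\le\int_0^VT[R_lh^*]\,\omega\,dm.
\ee
\end{lemma}

\begin{proof}
By the layer cake formula and monotone convergence, we may assume that $\omega=\mathbf 1_{(m,V)}$ with $0<m<V$. We equip the real space $L^1\cap L^2(\R^D)$ with the norm $\|g\|=\|R_lg\|_{L^2(\Pi_{D,l})}$. By the projection-slice theorem, Plancherel's theorem and polar coordinates,
\be\label{energy}
\|g\|^2=c\int_{\R^D}|\hat g(y)|^2\,|y|^{-l}\,dy.
\ee
Let $C$ be the convex set of all $g\ge0$ in this space with $\int g\le m$. If $g\in C$, then $R_\xi g\ge0$ has integral at most $m$. By (\ref{trunc}), the left-hand side of (\ref{obstineq}) therefore does not exceed $\frac12\operatorname{dist}(h,C)^2$.

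\smallskip
STEP 1. We claim that $\operatorname{dist}(h,C)\le\operatorname{dist}(h^*,C)$. By (\ref{energy}), the linear functionals of norm at most $1$ are precisely the maps $g\mapsto\int g\psi$ with $\psi\in\dot H^{l/2}$ and $\|\psi\|_{l/2}\le c_0$, for a suitable constant $c_0$. The supremum of $\int g\psi$ over $C$ equals $m\|\psi_+\|_\infty$. Hence, by the Hahn--Banach theorem,
\[
\operatorname{dist}(h,C)=\sup_{\|\psi\|_{l/2}\le c_0}\Big(\int h\psi-m\|\psi_+\|_\infty\Big).
\]
The same formula holds for $h^*$. If $\psi$ is admissible, then so is $(\psi_+)^*$, by (R3). Moreover, $\int h\psi\le\int h^*(\psi_+)^*$ and $\|(\psi_+)^*\|_\infty=\|\psi_+\|_\infty$. This proves the claim.

\smallskip
STEP 2. Write $(R_lh^*)(u)=F(|u|)$. The function $F$ is continuous and nonincreasing on $(0,\infty)$ and vanishes at infinity. Let $t=T[R_lh^*](m)$ and choose $\rho>0$ with $F(\rho)=t$. We construct $g$ such that
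\be\label{g}
0\le g\le h^*,\qquad R_lg=(F-t)_+.
\ee
If $l=2$, then $F(r)=2\pi\int_r^\infty h^*(s)\,s\,ds$, and we take $g=h^*\mathbf 1_{B_\rho}$. If $l=1$, let $\nu$ be the positive measure $-dF$ and put
\[
g_\rho(x)=\frac1\pi\int_{(|x|,\rho)}\frac{d\nu(s)}{\sqrt{s^2-|x|^2}}\quad\text{for } |x|<\rho,
\]
with $g_\rho(x)=0$ otherwise. The X-ray transform of $(s^2-|x|^2)^{-1/2}\mathbf 1_{B_s}$ is $\pi\mathbf 1_{\{|u|<s\}}$. Hence $R_1g_\rho=(F-F(\rho))_+$. The same computation gives $R_1g_\infty=F$. Thus $g_\infty$ is integrable and equals $h^*$ a.e., because $R_1$ is injective on $L^1$. Since $g_\rho\le g_\infty$, the function $g=g_\rho$ satisfies (\ref{g}).

By (\ref{g}), $\int g=m$, so $g\in C$. Consequently, by (\ref{trunc}),
\[
\operatorname{dist}(h^*,C)^2\le\|\min(R_lh^*,t)\|_2^2=2\int_m^VT[R_lh^*](s)\,ds.
\]
Together with Step 1, this gives (\ref{obstineq}).
\end{proof}

From now on $V=b_n$, the volume of the unit ball. For $1\le j\le n-1$ and $0<r<1$, let
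\[
H_j(r)=b_j\,(1-r^2)^{j/2},\qquad
m_j(r)=\int_{u\in\R^{n-j},\ |u|<r}\big(H_j(|u|)-H_j(r)\big)\,du.
\]
Then $H_j(|u|)$ is the $j$-plane transform of $\mathbf 1_{B_1}$. The function $m_j$ increases from $0$ to $V$, and
\be\label{mj}
T[R_j\mathbf 1_{B_1}]\circ m_j=H_j,\qquad m_j'(r)=b_{n-j}\,r^{n-j}\,|H_j'(r)|.
\ee
For $j\ge2$ we have $H_j=JH_{j-1}$, where $J$ is the Abel operator
\[
(J\varphi)(r)=2\int_r^1\frac{\varphi(y)\,y\,dy}{\sqrt{y^2-r^2}}.
\]
The following estimate is affine in $T[h]$ and is an equality when $h$ is the $(j-1)$-plane transform of $\mathbf 1_{B_1}$.

\begin{lemma}\label{step}
Let $2\le j\le n-1$ and $D=n-j+1$, and let $h\ge0$ be a function on $\R^D$ with $\int h=V$. Then
\[
T[R_1h^*]\circ m_j\le\frac1D\,H_j+\frac{D-1}D\,J\big(T[h]\circ m_{j-1}\big)\quad\text{on }(0,1).
\]
\end{lemma}

\begin{proof}
Let $t=T[h]\circ m_{j-1}$. This is a locally Lipschitz decreasing bijection of $(0,1)$ onto $(0,\|h\|_\infty)$. Define $\lambda(y)>0$ by requiring that the ball $\{h^*>t(y)\}$ have radius $y/\lambda(y)$. By (\ref{der}) and (\ref{mj}),
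\be\label{tprime}
|t'(y)|=\lambda(y)^D\,|H_{j-1}'(y)|\quad\text{a.e.}
\ee
Put $\kappa_y(r)=2(y^2-r^2)_+^{1/2}$, which is the X-ray transform of $\mathbf 1_{B_y}$. The layer cake formula gives $h^*=\int_0^1\mathbf 1_{B_{y/\lambda(y)}}\,|t'(y)|\,dy$. Hence, for $u\in\R^{D-1}$,
\[
(R_1h^*)(u)=\int_0^1\lambda(y)^{D-1}\,\kappa_y\big(\lambda(y)|u|\big)\,|H_{j-1}'(y)|\,dy.
\]
For $\lambda\equiv1$ this becomes $H_j(r)=\int_0^1\kappa_y(r)\,|H_{j-1}'(y)|\,dy$.

Fix $r\in(0,1)$ and set
\[
\gamma=\int_0^1\lambda(y)^{D-1}\,\kappa_y(r)\,|H_{j-1}'(y)|\,dy.
\]
We move the positive part inside the integral in $y$ and then replace $\lambda(y)u$ by $u$. This gives
\[
\int_{\R^{D-1}}(R_1h^*-\gamma)_+\,du
\le\int_0^1|H_{j-1}'(y)|\,dy\int_{|u|<r}\big(\kappa_y(|u|)-\kappa_y(r)\big)\,du=m_j(r).
\]
Therefore $T[R_1h^*](m_j(r))\le\gamma$. Since $D\lambda^{D-1}\le1+(D-1)\lambda^D$, (\ref{tprime}) yields
\[
\gamma\le\frac1D\,H_j(r)+\frac{D-1}D\int_0^1\kappa_y(r)\,|t'(y)|\,dy.
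\]
The last integral equals $(Jt)(r)$ by Tonelli's theorem, because $t(y)=\int_y^1|t'(s)|\,ds$.
\end{proof}

\subsection{Induction on the dimension of the planes}

In this subsection $|A|=b_n$ and $A$ is not a ball. For nonnegative functions $\varphi$ and $p$ on $(0,1)$, let
\[
\langle\varphi,p\rangle_j=\int_0^1\varphi(r)\,p(1-r^2)\,r^{n-j+1}\,dr.
\]
The argument of $p$ will be denoted by $v=1-r^2$. By (\ref{mj}), there is a constant $c_j>0$ such that for every $T\ge0$,
\be\label{omega}
\langle T\circ m_j,p\rangle_j=c_j\int_0^VT\,\omega\,dm,\qquad \omega(m_j(r))=p(v)\,v^{1-j/2}.
\ee
In particular, if $T_0=T[R_j\mathbf 1_{B_1}]$, then
\be\label{power}
p(v)=v^{j(q-1)/2-1}\quad\text{corresponds to}\quad \omega=\mathrm{const}\cdot T_0^{q-2}.
\ee

Define
\[
S_j(r)=\int_{G_{n,j}}T[R_\xi\mathbf 1_A](m_j(r))\,d\xi,
\]
and let $\mathcal W_j$ be the set of all $p\ge0$ for which
\[
\langle S_j,p\rangle_j<\langle H_j,p\rangle_j<\infty.
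\]
By Tonelli's theorem, an integral $p$ of members of $\mathcal W_j$ against a nonzero positive measure belongs to $\mathcal W_j$, provided that $\langle H_j,p\rangle_j<\infty$.

\begin{lemma}\label{lin}
If $1\le j\le n-1$ and $j/2-1\le\alpha<n/2-1$, then $v^\alpha\in\mathcal W_j$.
\end{lemma}

\begin{proof}
Write $\alpha=j(q-1)/2-1$, so that $2\le q<1+n/j$. For $T=T[R_\xi\mathbf 1_A]$, convexity gives
\[
(q-1)\,T\,T_0^{q-2}\le T^{q-1}+(q-2)\,T_0^{q-1}.
\]
We integrate in $m$ and $\xi$ and use (\ref{mom}) and the strict inequality of Lemma \ref{win}. The result is
\[
\int_{G_{n,j}}d\xi\int_0^VT\,T_0^{q-2}\,dm<\int_0^VT_0^{q-1}\,dm<\infty.
\]
By (\ref{omega}) and (\ref{power}), this is the assertion.
\end{proof}

\begin{lemma}\label{ind}
Let $1\le j\le n-1$ and $\alpha\le j/2-1$. Suppose that either $a=0$ and $\alpha>-1-j/2$, or $a>0$ and $j\ge2$. Then $p(v)=(a+v)^\alpha$ belongs to $\mathcal W_j$.
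\end{lemma}

\begin{proof}
In both cases $\langle H_j,p\rangle_j<\infty$, and $p(v)\,v^{1-j/2}$ is nonincreasing in $v$. Hence the weight $\omega$ in (\ref{omega}) is nondecreasing, and $\omega\ge\omega_0\equiv(a+1)^\alpha>0$. We argue by induction on $j$.

\smallskip
STEP 1. Let $j=1$ or $j=2$. We apply Lemma \ref{obst} with $D=n$, $l=j$, $h=\mathbf 1_A$ and the weight $\omega-\omega_0$. For the constant weight $\omega_0$ the same inequality is strict, by Lemma \ref{lin} with $\alpha=j/2-1$. Adding the two inequalities, we get $p\in\mathcal W_j$.

\smallskip
STEP 2. Let $j\ge3$, and assume the lemma for $j-1$. We claim that
\be\label{claim}
(s+v)^\alpha\in\mathcal W_{j-1}\quad\text{for every } s>0.
\ee
If $\alpha\le(j-3)/2$, this is the induction hypothesis. Otherwise $0\le(j-3)/2<\alpha\le j/2-1$, and we write
\[
(s+v)^\alpha=v^\alpha+\alpha\int_0^s(z+v)^{\alpha-1}\,dz.
\]
The first term belongs to $\mathcal W_{j-1}$ by Lemma \ref{lin}, because $j<n$. The integrand belongs to $\mathcal W_{j-1}$ by the induction hypothesis, because $\alpha-1\le(j-3)/2$. This proves (\ref{claim}).

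\smallskip
STEP 3. Choose $\eta\in G_{n,j-1}$ and then a line $\ell\subset\eta^\perp$, both uniformly. The subspace $\xi=\eta\oplus\ell$ is uniformly distributed in $G_{n,j}$, and $R_\xi\mathbf 1_A=R_\ell h$, where $h=R_\eta\mathbf 1_A$. For almost all $\eta$ we have $h\in L^1\cap L^2(\eta^\perp)$. We apply to $h$ first Lemma \ref{obst}, with $l=1$ and $D=n-j+1\ge2$, and then Lemma \ref{step}. Integration in $\eta$ gives
\be\label{desc}
\langle S_j,p\rangle_j\le\frac1D\,\langle H_j,p\rangle_j+\frac{D-1}D\,\langle JS_{j-1},p\rangle_j.
\ee
Changing the order of integration and setting $r=\theta y$, we find that $\langle J\varphi,p\rangle_j=\langle\varphi,\tilde p\rangle_{j-1}$ for all $\varphi\ge0$, where
\[
\tilde p(v)=2\int_0^1(a+1-\theta^2+\theta^2v)^\alpha\,\frac{\theta^{\,n-j+1}\,d\theta}{\sqrt{1-\theta^2}}.
\]
Thus $\tilde p$ is an integral of the functions (\ref{claim}) against a positive measure. Moreover,
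\[
\langle H_{j-1},\tilde p\rangle_{j-1}=\langle JH_{j-1},p\rangle_j=\langle H_j,p\rangle_j<\infty .
\]
Hence $\tilde p\in\mathcal W_{j-1}$, which means that $\langle JS_{j-1},p\rangle_j<\langle H_j,p\rangle_j$. Now (\ref{desc}) shows that $p\in\mathcal W_j$.
\end{proof}

\subsection{Proof of Theorem \ref{ent}}

Balls give equality in (\ref{entineq}). Suppose that $A$ is not a ball. After a dilation, $|A|=b_n$. Let $T_\xi=T[R_\xi\mathbf 1_A]$ and $T_0=T[R_k\mathbf 1_{B_1}]$. Let $\mu$ be the probability measure on $(0,V)$ proportional to $T_0^{q-1}\,dm$. By (\ref{mom}), for almost all $\xi$,
\[
\frac{N_q(A^*)}{N_q(A,\xi)}=\Big(\int_0^V(T_\xi/T_0)^{q-1}\,d\mu\Big)^{1/(q-1)},
\]
where for $q=1$ the right-hand side is the geometric mean of $T_\xi/T_0$. Since $q-1\le1$, this mean does not exceed $\int(T_\xi/T_0)\,d\mu$. By (\ref{omega}) and (\ref{power}),
\[
\int_{G_{n,k}}\frac{N_q(A^*)}{N_q(A,\xi)}\,d\xi\le\frac{\langle S_k,v^\alpha\rangle_k}{\langle H_k,v^\alpha\rangle_k},
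\qquad\alpha=\frac{k(q-1)}2-1.
\]
The condition $0<q\le2$ is equivalent to $-1-k/2<\alpha\le k/2-1$. By Lemma \ref{ind} with $a=0$, the last ratio is less than $1$. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}

For $q=1$, (\ref{ineq}) is an equality by Fubini's theorem. For $q\ne1$,
\[
I_{k,q}(A)=|A|^q\int_{G_{n,k}}\Big(\frac1{N_q(A,\xi)}\Big)^{q-1}d\xi.
\]
The function $x^{q-1}$ is concave and strictly increasing if $1<q\le2$. It is convex and strictly decreasing if $0<q<1$. Hence Jensen's inequality, Theorem \ref{ent} and (\ref{const}) give (iii), as well as (\ref{ineq}) for $1<q\le2$. In both cases the inequality is strict unless $A$ is a ball. Lemma \ref{win} supplies the rest of (ii) and of the statement on equality.

If $k\le n/2$, then $1+in/k\ge1+2i\ge i+2$ for every $i\ge1$. The intervals in (ii) then cover $[1,n+1]$, and (i) follows. \hfill$\square$

\section{Some consequences and open problems}

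{\bf 1.} For $q>1$ as in Theorem \ref{main}, every nonnegative $f\in L^1\cap L^\infty(\R^n)$ satisfies the sharp inequality
\[
\|R_kf\|_q^q\le c_{k,q}\,\|f\|_1^{1+k(q-1)/n}\,\|f\|_\infty^{(n-k)(q-1)/n}.
\]
To see this, let $\|f\|_\infty=1$. Choose a set $A_N$ that meets each dyadic cube $Q$ of side $2^{-N}$ in a set of measure $\int_Qf$. If $g$ is continuous and compactly supported on $\Pi_{n,k}$, then its mean value over the planes through $x$ is a bounded uniformly continuous function of $x$. Hence $\int g\,R_k\mathbf 1_{A_N}\,d\tau\to\int g\,R_kf\,d\tau$, and the inequality follows from (\ref{ineq}) by duality.

{\bf 2.} For $k\le2$ and $1\le q\le2$, the conjecture (\ref{BL}) holds for every nonnegative $f\in L^1\cap L^2$. Indeed, let $T=T[R_\xi f]$ and $T_0=T[R_kf^*]$. Then $T^{q-1}\le(2-q)T_0^{q-1}+(q-1)\,T\,T_0^{q-2}$, and it suffices to use (\ref{mom}) and Lemma \ref{obst} with $\omega=T_0^{q-2}$. For $k\ge3$ our induction relies on the explicit form of $H_j$, and it does not give (\ref{BL}) for general $f$.

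{\bf 3.} When $k>n/2$, Theorem \ref{main} omits the intervals
\[
1+in/k<q<i+2,\qquad 1\le i<k/(n-k).
\]
We expect (\ref{ineq}) to hold there too, but we have no proof. The first such case is $n=3$, $k=2$, $5/2<q<3$.

{\bf 4.} It would be interesting to find, for given $q$, the largest power of $1/N_q(A,\xi)$ for which the analogue of (\ref{entineq}) is valid. For convex bodies and $q=0$ the answer is $n$ \cite{MY}.

\end{document}
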